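\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hH}{\widehat H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\du}[1]{\langle #1\rangle}
\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\supp}{supp}

\title[A sharp comparison principle]{Hamilton-Jacobi equations without uniform Lipschitz dependence on the unknown: a sharp comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
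We consider $u_t+H(x,D_xu,u)=0$ on a closed manifold, with $H$ continuous, and convex and coercive in the gradient. Ishii, Wang, Wang and Yan proved the comparison principle for Barron-Jensen solutions when $H$ is uniformly Lipschitz continuous in $u$. We replace this hypothesis by a local, one-sided Osgood condition, which restricts $H$ only near its zeros, and the condition that the recession function of $H$ is nonincreasing in $u$. The latter is automatic for superlinear $H$, so that no growth bound on $\partial H/\partial u$ is needed. It is also necessary, provided that the recession function is continuous in $x$. When it fails, we identify the condition on jumps that is necessary and sufficient for comparison. We also prove existence, uniqueness and a value function formula for solutions satisfying this jump condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

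This paper is concerned with lower semicontinuous solutions of
\begin{equation}\label{HJ}
u_t+H(x,D_xu,u)=0 \quad\text{in } M\times(0,T).
\end{equation}
Here $M$ is a closed, connected Riemannian manifold of dimension $n\geq1$, $0<T\leq\infty$, and $H$ is a real function on $T^*M\times\R$. Ishii, K.~Wang, L.~Wang and Yan \cite{IWWY} developed the theory of such solutions under four hypotheses.
\begin{itemize}
\item[(H1)] $H$ is continuous.
\item[(H2)] $H(x,p,u)\to\infty$ as $|p|\to\infty$, uniformly for $x\in M$ and $u$ in bounded sets.
\item[(H3)] $H(x,p,u)$ is convex in $p$.
\item[(H4)] There is $\Lambda>0$ such that $|H(x,p,u)-H(x,p,v)|\leq\Lambda|u-v|$ for all $x,p,u,v$.
\end{itemize}
Their theory rests on a comparison principle \cite[Theorem 2.1]{IWWY}. Hypothesis (H4) is restrictive: it excludes $H=a(u)|p|^2$ for every nonconstant $a$. Our aim is to determine how much of it the comparison principle needs.

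Under (H1)--(H3), the \emph{recession function} of $H$ is
\[
H^\infty(x,p,u)=\lim_{\mu\to\infty}\frac{H(x,\mu p,u)}{\mu}
=\sup_{\mu>0}\frac{H(x,\mu p,u)-H(x,0,u)}{\mu}\in[0,\infty].
\]
An \emph{Osgood modulus} is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\int_0^1d\delta/\omega(\delta)=\infty$. We use the following conditions, each of which is a consequence of (H1)--(H4).
\begin{itemize}
\item[(H5)] For any $R,\eta>0$ there is an Osgood modulus $\omega$ such that
\[
H(x,p,u-\delta)\leq H(x,p,u)+\eta|H(x,p,u)|+\omega(\delta)
\]
whenever $x\in M$, $|p|\leq R$, $|u|\leq R$ and $0\leq\delta\leq1$.
\item[(H6)] $H^\infty(x,p,u)$ is nonincreasing in $u$.
\item[(H7)] $H(x,0,u)\leq g(u)$ on $M\times\R$ for some positive $g\in C(\R)$ with
\[
\int_{-\infty}^0\frac{du}{g(u)}=\int_0^\infty\frac{du}{g(u)}=\infty.
\]
\end{itemize}
Condition (H5) is local in $p$. It holds as soon as $H$ is locally Lipschitz continuous in $u$ near the set $\{H=0\}$, and in particular whenever $H$ has no zeros (Remark \ref{rem:H5}). Condition (H6) holds whenever $H$ is superlinear in $p$, since then $H^\infty=\infty$ for $p\neq0$. Condition (H7) is used only for unbounded subsolutions and for global existence.

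Our main result, Theorem \ref{thm:cp}, is the comparison principle of \cite{IWWY} with (H4) replaced by (H5)--(H7). In particular, for superlinear $H$ that is locally Lipschitz continuous in $u$, comparison for bounded subsolutions needs no bound on $\partial H/\partial u$. Theorem \ref{thm:nec} gives the converse. Under (H1), (H2) and (H5), comparison for bounded subsolutions forces (H3), and if $H^\infty$ is continuous in $x$, it is then equivalent to (H6). For example, for
\[
u_t+a(x,u)|D_xu|=0,
\]
with $a$ positive and merely continuous, comparison holds if and only if $a$ is nonincreasing in $u$. This is the opposite of the monotonicity usually assumed for viscosity solutions. Without (H6), the Cauchy problem is still well posed once a condition is imposed at the jumps (Theorem \ref{thm:geo} and Corollary \ref{cor:wp}), and this condition is exactly what comparison requires.

Two questions are not settled here. We show that (H5) cannot be relaxed in two natural ways, but we do not claim that it is necessary. Also, when $H^\infty$ is discontinuous in $x$, our necessary and sufficient condition is expressed through the jumps of subsolutions and not explicitly through $H$.

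Semicontinuous solutions of convex equations go back to Barron-Jensen \cite{BJ}; see also Barles \cite{Ba}, Frankowska \cite{Fr}, Ishii \cite{Is} and Dal Maso-Frankowska \cite{DF}. Barron-Liu \cite{BL} studied $u$-dependent equations related to $L^\infty$ control. For continuous data, Ni-Wang-Yan \cite{NWY} obtained a representation formula under (H1)--(H4). L.~Wang-Yan \cite{WY} treated continuous solutions without (H4), for $C^2$, strictly convex, superlinear Hamiltonians with a complete characteristic flow and a growth condition in $u$. We know of no earlier comparison principle for semicontinuous solutions that restricts neither the sign of $\partial H/\partial u$ nor its growth in $p$.

As in \cite{IWWY}, the proof regularizes the subsolution in time. There this is done by an inf-convolution, which changes the value of the unknown, and (H4) absorbs the resulting error. We instead shear the epigraph in the time direction, so that each point keeps its height and no regularity in $u$ is used. The shear is the device behind Minty's parametrization of monotone graphs \cite{Mi}. Changes of time are likewise a classical tool for autonomous variational problems \cite{AS}. The use of normals to the epigraph comes from \cite{Fr}. The evolution of epigraphs, with the recession function governing their vertical parts, appears in Giga-Sato \cite{GS} and Giga \cite{Gi}.

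We now fix the notions of solution. Let $u\in\LSC(M\times(0,T),\R\cup\{\infty\})$. The subdifferential $D^-u(x,t)$ consists of the pairs $(D_x\psi,\psi_t)(x,t)$, where $\psi$ is $C^1$ and $u-\psi$ has a finite local minimum at $(x,t)$. As in \cite{IWWY}, $u$ is a \emph{BJ subsolution} of \eqref{HJ} if
\[
q+H(x,p,u(x,t))\leq0\quad\text{for all }(x,t)\text{ and }(p,q)\in D^-u(x,t).
\]
It is a \emph{BJ supersolution} if the reverse inequality holds for the same $(p,q)$, and a \emph{BJ solution} if it is both.

Let $\epi u=\{(x,t,z):z\in\R,\ z\geq u(x,t)\}$. We call $(p,q,r)$ a \emph{normal} to $\epi u$ at $(x,t,z)\in\epi u$ if
\[
(p,q,r)=(D_x\Phi,\Phi_t,-\Phi_z)(x,t,z)
\]
for a $C^1$ function $\Phi$ whose restriction to $\epi u$ has a local maximum at $(x,t,z)$. Necessarily $r\geq0$. Under (H1)--(H3), put
\[
\hH(x,p,r,z)=\begin{cases} rH(x,p/r,z)&\text{if } r>0,\\ H^\infty(x,p,z)&\text{if } r=0.\end{cases}
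\]
We call $u$ a \emph{geometric subsolution} of \eqref{HJ} if
\begin{equation}\label{geo}
q+\hH(x,p,r,z)\leq0
\end{equation}
for every normal $(p,q,r)$ at every $(x,t,z)\in\epi u$ with $0<t<T$. Taking $\Phi=\psi-z$ shows that such a function is a BJ subsolution. The additional requirement concerns the vertical part of the graph at a jump: at each height $z$, it must advance at least at the speed given by $H^\infty(x,\cdot,z)$. A \emph{geometric solution} is a geometric subsolution that is also a BJ supersolution. Finally, the Lagrangian is
\[
L(x,\xi,u)=\sup_{p\in T_x^*M}\big(\du{p,\xi}-H(x,p,u)\big).
\]

Section \ref{sec:cp} contains the comparison theorems. In Section \ref{sec:ex} we construct solutions as value functions. Section \ref{sec:nec} proves the converse results and gives examples. The appendix records a standard smoothing lemma.

\section{Comparison principle}\label{sec:cp}

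\begin{theorem}\label{thm:cp}
Assume {\rm(H1)--(H3), (H5)} and {\rm(H6)}. Let $v,w\in\LSC(M\times[0,T),\R\cup\{\infty\})$, where $v$ is a BJ subsolution and $w$ is a BJ supersolution of \eqref{HJ}, and suppose that
\begin{equation}\label{init}
\liminf_{t\to0+}v(x,t)\leq w(x,0)\quad\text{for all }x\in M.
\end{equation}
If $v$ is locally bounded on $M\times[0,T)$, or if {\rm(H7)} holds, then $v\leq w$ on $M\times[0,T)$.
\end{theorem}

We deduce this from a theorem in which (H6) is not assumed.

\begin{theorem}\label{thm:geo}
Theorem \ref{thm:cp} remains true without {\rm(H6)} if $v$ is a geometric subsolution.
\end{theorem}

For continuous subsolutions, neither (H6) nor (H7) is needed.

\begin{corollary}\label{cor:cont}
Assume {\rm(H1)--(H3)} and {\rm(H5)}. Let $v\in C(M\times[0,T))$ be a subsolution and $w\in\LSC(M\times[0,T),\R\cup\{\infty\})$ a supersolution of \eqref{HJ} in the sense of Crandall-Lions \cite{CL}. If $v\leq w$ at $t=0$, then $v\leq w$ on $M\times[0,T)$.
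\end{corollary}

\begin{remark}\label{rem:H5}
Assume (H1). There are two simple ways to verify (H5).

(1) It holds if $H$ is locally Lipschitz continuous in $u$ on an open set containing $\{H=0\}$. Indeed, fix $R,\eta$, and consider $\Delta=H(x,p,u-\delta)-H(x,p,u)$ for $|p|,|u|\leq R$. By compactness, there are $c,C>0$ such that $\Delta\leq C\delta$ when $|H(x,p,u)|\leq c$ and $\delta\leq c$. By uniform continuity, there is $\delta_0\in(0,c]$ such that $\Delta\leq\eta c$ when $\delta\leq\delta_0$. For $\delta_0\leq\delta\leq1$, $\Delta$ is bounded. Hence (H5) holds with a linear $\omega$.

(2) If $H$ satisfies (H5), so does $aH$ for every positive $a\in C(T^*M\times\R)$. Indeed, with a subscript $\delta$ denoting evaluation at $(x,p,u-\delta)$,
\[
a_\delta H_\delta\leq aH+(|a_\delta-a|+\eta a_\delta)|H|+a_\delta\,\omega(\delta).
\]
The coefficient of $|H|$ is small when $\eta$ and $\delta$ are small. The remaining values of $\delta$ are handled by enlarging the modulus by a constant factor.
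\end{remark}

The proofs use three lemmas and a regularization result. We first note that, under (H1)--(H3), for each $R>0$ there are $\alpha,C>0$ such that
\begin{equation}\label{lin}
H(x,p,u)\geq\alpha(1+|p|)-C\quad\text{if }|u|\leq R.
\end{equation}
To see this, choose $K$ with $H(x,p,u)\geq H(x,0,u)+1$ for $|p|=K$, $|u|\leq R$, and use convexity along rays.

Given a chart around $x$, let $\cA(x,u)$ be the set of $(\xi,\zeta)\in\R^n\times\R$ such that $L(y,\xi,z)\leq\zeta$ for all $(y,z)$ in a neighborhood of $(x,u)$.

\begin{lemma}\label{lem:hH}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(i)] $\hH$ is lower semicontinuous, and $r\mapsto\hH(x,p,r,u)-rH(x,0,u)$ is nonincreasing on $[0,\infty)$.
\item[(ii)] $\hH(x,p,r,u)=\sup\{\du{p,\xi}-r\zeta:(\xi,\zeta)\in\cA(x,u)\}$ for all $r\geq0$.
\item[(iii)] Let $v$ be lower semicontinuous and $(x,t,z)\in\epi v$. Suppose that for each $(\xi,\zeta)\in\cA(x,z)$,
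\begin{equation}\label{seg}
(x+h\xi,t+h,z+h\zeta)\in\epi v\quad\text{for all small }h>0.
\end{equation}
Then \eqref{geo} holds for all normals to $\epi v$ at $(x,t,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r>0$, the function in (i) is the difference quotient of the convex function $\mu\mapsto H(x,\mu p,u)$ between $0$ and $1/r$. It is therefore nonincreasing in $r$, and it tends to $H^\infty(x,p,u)$ as $r\to0+$. Consequently,
\begin{equation}\label{supr}
\hH(x,p,r,u)=\sup_{\rho>0}\big(\hH(x,p,r+\rho,u)-\rho H(x,0,u)\big)\quad\text{for }r\geq0.
\end{equation}
This is a supremum of continuous functions, which proves (i).

Let $\cB=\{(\xi,\zeta):L(x,\xi,u)\leq\zeta\}$, which contains $\cA(x,u)$. For $r>0$, the formula in (ii) with $\cB$ in place of $\cA(x,u)$ is Legendre duality. It extends to $r=0$ by \eqref{supr}, because $\zeta+H(x,0,u)\geq0$ on $\cB$. It remains to show that $\cA(x,u)$ is dense in $\cB$.

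Take $(\xi_0,\zeta_0)\in\cB$, $0<\theta<1$, and $\alpha,C$ as in \eqref{lin}. Put $\xi=(1-\theta)\xi_0$, $\zeta=(1-\theta)\zeta_0+\theta C$, and
\[
F(y,p,z)=H(y,p,z)-\du{p,\xi}+\zeta.
\]
Then $F(x,p,u)\geq\theta\alpha(1+|p|)$. Choose a closed ball $B\subset\R^n$ centered at $0$ such that $F(x,p,u)>F(x,0,u)$ on $\partial B$. For $(y,z)$ near $(x,u)$, we have $F(y,\cdot,z)>0$ on $B$ and $F(y,\cdot,z)>F(y,0,z)$ on $\partial B$. By convexity, $F(y,\cdot,z)>0$ on $\R^n$. Thus $(\xi,\zeta)\in\cA(x,u)$, and letting $\theta\to0$ proves (ii).

Under \eqref{seg}, a normal $(p,q,r)$ satisfies $q+\du{p,\xi}-r\zeta\leq0$. So (iii) follows from (ii).
\end{proof}

\begin{lemma}\label{lem:BJgeo}
Assume {\rm(H1)--(H3)}. Let $v$ be a BJ subsolution of \eqref{HJ}, and let $(p,q,r)$ be a normal to $\epi v$ at $(x,t,z)$. Then
\begin{equation}\label{foot}
q+\hH(x,p,r,v(x,t))\leq0,
\end{equation}
and $r=0$ if $z>v(x,t)$. If {\rm(H6)} holds, or if $v$ is real-valued and continuous, then $v$ is a geometric subsolution.
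\end{lemma}

\begin{proof}
If $z>v(x,t)$, then $\epi v$ contains a vertical segment centered at $(x,t,z)$, so $r=0$. In all cases, translation upward by $z-v(x,t)$ maps $\epi v$ into itself. Hence $(p,q,r)$ is also a normal at $(x,t,v(x,t))$.

We use the following description of such normals \cite[Definition 8.3 and Theorem 8.9]{RW}. If $r>0$, then $(p,q)/r\in D^-v(x,t)$. If $r=0$, there is a sequence $(x_k,t_k,p_k,q_k,r_k)\to(x,t,p,q,0)$ with
\[
r_k>0,\qquad v(x_k,t_k)\to v(x,t),\qquad (p_k,q_k)/r_k\in D^-v(x_k,t_k).
\]
In the first case \eqref{foot} is the BJ inequality. In the second it follows from the BJ inequality at $(x_k,t_k)$ and the lower semicontinuity of $\hH$.

It remains to check \eqref{geo} when $z>v(x,t)$. Under (H6), it follows from \eqref{foot} because $r=0$. If $v$ is continuous, then $(x,t,z)$ is interior to $\epi v$ and the normal is zero.
\end{proof}

\begin{lemma}\label{lem:strict}
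Assume {\rm(H1)}. Let $w\in\LSC(M\times[0,T),\R\cup\{\infty\})$ be a BJ supersolution of \eqref{HJ}, and let $0<S<T$. If $\psi\in C^1(M\times[0,S])$ satisfies $\psi_t+H(x,D_x\psi,\psi)<0$ on $M\times[0,S]$ and $\psi(\cdot,0)\leq w(\cdot,0)$, then $\psi\leq w$ on $M\times[0,S)$.
\end{lemma}

\begin{proof}
Let $m_0\in\R$ be a lower bound of $w$ on $M\times[0,S]$. The continuous function $\psi_t+H(x,D_x\psi,z)$ is negative where $z=\psi(x,t)$. By compactness, there is $K>0$ such that
\begin{equation}\label{strictK}
\psi_t+H(x,D_x\psi,z)<K(\psi-z)\quad\text{whenever }m_0\leq z\leq\psi(x,t).
\end{equation}
Suppose that $w<\psi$ somewhere in $M\times[0,S)$. For small $\beta>0$, the function $e^{-Kt}(w-\psi)+\beta/(S-t)$ has a negative minimum $m$ on this set. At a minimum point, $t>0$ and $w<\psi$. The function $\psi+e^{Kt}(m-\beta/(S-t))$ touches $w$ from below there, so
\[
\psi_t+K(w-\psi)-\frac{\beta e^{Kt}}{(S-t)^2}+H(x,D_x\psi,w)\geq0.
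\]
This contradicts \eqref{strictK}.
\end{proof}

The next proposition is the main step. It assumes nothing on the dependence on $u$ beyond continuity. The gain $\ep|q|$ in \eqref{gain} will absorb the term $\eta|H|$ in (H5).

\begin{proposition}\label{prop:reg}
Assume {\rm(H1)--(H3)}, and let $0<S<T<\infty$. Let $v$ be a bounded geometric subsolution of \eqref{HJ}, extended to $t=0$ by
\begin{equation}\label{trace}
v(x,0)=\liminf_{y\to x,\ t\to0+}v(y,t).
\end{equation}
For small $\ep>0$ there is a Lipschitz continuous function $v_\ep$ on $M\times I$, where $I=(-\ep,S+\ep)$, such that
\begin{equation}\label{gain}
q+\ep|q|+H(x,p,v_\ep(x,t))\leq0
\end{equation}
for all $(x,t)\in M\times I$ and $(p,q)\in D^-v_\ep(x,t)$. Moreover, on $M\times[0,S]$ we have $v_\ep\leq v$, and $v_\ep\to v$ pointwise as $\ep\to0$.
\end{proposition}

\begin{proof}
Put $v(x,s)=\infty$ for $s<0$, and let $E=\epi v$. By \eqref{trace}, $E$ is the closure of $E\cap\{s>0\}$ in $M\times(-\infty,T)\times\R$.

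\smallskip\noindent
\emph{Step 1: \eqref{geo} holds for all normals to $E$.} Only points $P=(x,0,z)$ need attention. Let $\Phi|_E$ have a local maximum at $P$. After subtracting a quadratic term, we may assume that $P$ is the only maximum point in a compact neighborhood $B$. For $\beta>0$, let $P_\beta$ maximize $\Phi-\beta/s$ over $E\cap B\cap\{s>0\}$. For each $Q$ in this set, $\liminf_{\beta\to0}\Phi(P_\beta)\geq\Phi(Q)$. Since $P$ is a limit of such points $Q$, it follows that $P_\beta\to P$. For small $\beta$, we therefore have
\[
\Phi_s+\beta/s^2+\hH(x,D_x\Phi,-\Phi_z,z)\leq0\quad\text{at }P_\beta.
\]
Drop the term $\beta/s^2$, let $\beta\to0$, and use Lemma \ref{lem:hH}(i).

\smallskip\noindent
\emph{Step 2: an inequality for $H$.} Fix $R$ with $|v|\leq R-1$ on $M\times[0,T)$. By (H1) and (H2), there is $C_0>0$ such that, for $|z|\leq R$,
\begin{gather*}
H(x,p,z)\geq-C_0,\qquad H(x,0,z)\leq C_0,\\
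H(x,2p,z)-2H(x,p,z)\leq C_0\quad\text{if }H(x,p,z)\leq0.
\end{gather*}
Let $C_0\ep\leq1/2$, $|z|\leq R$ and $r=1+\ep\bar q\geq0$. We claim that
\begin{equation}\label{alg}
\bar q+\hH(x,p,r,z)\leq0\quad\Longrightarrow\quad \bar q+H(x,p,z)\leq C_0\ep|\bar q|.
\end{equation}
If $\bar q\leq0$, then $r\leq1$, and Lemma \ref{lem:hH}(i) gives
\[
H(x,p,z)\leq\hH(x,p,r,z)+(1-r)H(x,0,z)\leq-\bar q+C_0\ep|\bar q|.
\]
If $\bar q>0$, put $p'=p/r$. Then $rH(x,p',z)\leq-\bar q<0$. Hence $\bar q\leq C_0r\leq C_0+\bar q/2$, so $\bar q\leq2C_0$ and $1<r\leq2$. Now $p=(2-r)p'+(r-1)(2p')$ is a convex combination, and thus
\begin{align*}
H(x,p,z)&\leq rH(x,p',z)+(r-1)\big(H(x,2p',z)-2H(x,p',z)\big)\\
&\leq-\bar q+C_0\ep\bar q.
\end{align*}
This proves \eqref{alg}.

\smallskip\noindent
\emph{Step 3: definition of $v_\ep$.} Put
\begin{gather*}
\kappa=(C_0+2R+2)\ep,\qquad J=[1-\kappa,1+\kappa],\\
\sigma(t,\lambda,z)=\lambda(t+1)-1+\ep z.
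\end{gather*}
On $I\times J\times[-R,R]$ we have $\sigma-t=O(\ep)$ uniformly. Take $\ep$ so small that $\kappa\leq1/2$ and $\sigma<T$ on this set. For $(x,t)\in M\times I$, define
\[
v_\ep(x,t)=\min\big\{z\in[-R,R]:(x,\sigma(t,\lambda,z),z)\in E\text{ for some }\lambda\in J\big\}.
\]
Write $t^+=\max\{t,0\}$. For $t\in I$ and $|z|\leq R$, the solution $\lambda$ of $\sigma(t,\lambda,z)=t^+$ belongs to $J$, because
\[
|\lambda-1|=\frac{|t^+-t-\ep z|}{t+1}\leq2(1+R)\ep\leq\kappa.
\]
So $z=v(x,t^+)$ is admissible. As $E$ is closed and $J\times[-R,R]$ is compact, the minimum exists and $v_\ep$ is lower semicontinuous. Also,
\[
v(x,s)\leq v_\ep(x,t)\leq v(x,t^+)\quad\text{for some }s\geq0\text{ with }s-t=O(\ep).
\]
Hence $|v_\ep|\leq R-1$. The last assertion of the proposition follows from these inequalities and the lower semicontinuity of $v$.

\smallskip\noindent
\emph{Step 4: proof of \eqref{gain}.} Let $\psi\in C^1$ touch $v_\ep$ from below near $(x_0,t_0)$, with differential $(p,q)$ at that point. Put $z_0=v_\ep(x_0,t_0)$. Choose $\lambda_0\in J$ such that $(x_0,s_0,z_0)\in E$, where $s_0=\sigma(t_0,\lambda_0,z_0)$.

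Let $(x,s,z,\lambda)\in E\times J$ be close to $(x_0,s_0,z_0,\lambda_0)$. Then $|z|<R$, and the solution $t$ of $\sigma(t,\lambda,z)=s$ is close to $t_0$. Thus $\psi(x,t)\leq v_\ep(x,t)\leq z$. This means that
\[
\Phi(x,s,z,\lambda)=\psi\Big(x,\frac{s+1-\ep z}{\lambda}-1\Big)-z
\]
has a local maximum on $E\times J$, equal to $0$, at $(x_0,s_0,z_0,\lambda_0)$. With $\bar q=q/\lambda_0$, its derivatives there are
\[
D_x\Phi=p,\qquad\Phi_s=\bar q,\qquad-\Phi_z=1+\ep\bar q,\qquad\Phi_\lambda=-(t_0+1)\bar q.
\]
In particular, $(p,\bar q,1+\ep\bar q)$ is a normal to $E$ at $(x_0,s_0,z_0)$. By Steps 1 and 2,
\begin{equation}\label{qbar}
1+\ep\bar q\geq0\quad\text{and}\quad\bar q+H(x_0,p,z_0)\leq C_0\ep|\bar q|.
\end{equation}
Maximality in $\lambda$ forces $\lambda_0=1-\kappa$ if $\bar q>0$, and $\lambda_0=1+\kappa$ if $\bar q<0$. So $q=\bar q-\kappa|\bar q|$ in all cases, and
\[
q+H(x_0,p,z_0)\leq(C_0\ep-\kappa)|\bar q|\leq-2\ep|\bar q|\leq-\ep|q|.
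\]
This is \eqref{gain}.

\smallskip\noindent
\emph{Step 5: Lipschitz continuity.} The first inequality in \eqref{qbar} gives $q\geq-2/\ep$. Then \eqref{gain} gives $q\leq C_0$ and $H(x_0,p,z_0)\leq2/\ep$. By (H2), the subdifferentials of $v_\ep$ are uniformly bounded. A real-valued lower semicontinuous function with this property is locally Lipschitz continuous, with a uniform constant \cite[Theorem 9.13]{RW}. Hence $v_\ep$ is Lipschitz continuous on $M\times I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
At $t=0$ the conclusion follows from \eqref{init} and lower semicontinuity. By decreasing $T$, we may assume that $T<\infty$ and that $v$ is bounded below. In the locally bounded case we may likewise assume that $v$ is bounded.

Under (H7), $G(z)=\int_0^zdu/g(u)$ is a diffeomorphism of $\R$. The functions $z_k(t)=G^{-1}(k-t)$ solve $z_k'=-g(z_k)$. They are thus classical subsolutions, and geometric ones by Lemma \ref{lem:BJgeo}. A normal to a union of two epigraphs is a normal to whichever of them contains the point. Hence $\min\{v,z_k\}$ is a bounded geometric subsolution satisfying \eqref{init}, and it tends to $v$ as $k\to\infty$. So it suffices to treat bounded $v$.

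Redefine $v(\cdot,0)$ by \eqref{trace}. By \eqref{init}, we still have $v(\cdot,0)\leq w(\cdot,0)$. Fix $S\in(0,T)$ and a small $\ep\in(0,1)$, and take $v_\ep$ from Proposition \ref{prop:reg}. Apply (H5) with $\eta=\ep/2$ and with $R$ a bound for $|v_\ep|$ and $|D_xv_\ep|$, to obtain $\omega$. For large $k$, define $\delta_k:\overline I\to(0,1)$ by
\[
\int_{\delta_k(t)}^1\frac{d\rho}{\omega(\rho)}=k-2t.
\]
Then $\delta_k'=2\omega(\delta_k)$, and $\delta_k\to0$ as $k\to\infty$. Put $V=v_\ep-\delta_k$.

At a point where $v_\ep$ is differentiable, let $(p,q)$ be its differential and $h=H(x,p,v_\ep)$. By \eqref{gain}, $h\leq-q-\ep|q|$. Since $h\mapsto h+\eta|h|$ is increasing,
\[
h+\eta|h|\leq-q-\ep|q|+\eta(1+\ep)|q|\leq-q.
\]
Therefore, almost everywhere in $M\times I$,
\begin{align*}
V_t+H(x,D_xV,V)&\leq q-2\omega(\delta_k)+h+\eta|h|+\omega(\delta_k)\\
&\leq-\omega(\delta_k(-\ep))<0.
\end{align*}
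By Lemma \ref{lem:smooth}, $V$ is a uniform limit on $M\times[0,S]$ of strict classical subsolutions $\psi\leq V$. Since $V(\cdot,0)\leq w(\cdot,0)$, Lemma \ref{lem:strict} gives $V\leq w$ on $M\times[0,S)$. Now let $k\to\infty$, then $\ep\to0$, and finally $S\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp}]
Combine Lemma \ref{lem:BJgeo} and Theorem \ref{thm:geo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
The two notions of supersolution coincide, so we need only show that $v$ is a geometric subsolution. Nonzero normals to $\epi v$ occur only on the graph of $v$. Let $0<t<T$ and $(\xi,\zeta)\in\cA(x,v(x,t))$. By continuity, $v$ is a Crandall-Lions subsolution of $v_t+\du{D_xv,\xi}=\zeta$ near $(x,t)$. This equation has constant coefficients, so the local sup-convolutions of $v$ are Lipschitz subsolutions of it. Integrating along lines and passing to the limit gives $v(x+h\xi,t+h)\leq v(x,t)+h\zeta$ for small $h>0$. Now apply Lemma \ref{lem:hH}(iii).
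\end{proof}

\section{Existence and value function representation}\label{sec:ex}

Let $\phi\in\LSC(M,\R\cup\{\infty\})$. Following \cite{IWWY}, we look for solutions $u\in\LSC(M\times[0,T),\R\cup\{\infty\})$ of \eqref{HJ} with
\begin{equation}\label{IC}
u(x,0)=\liminf_{t\to0+}u(x,t)=\phi(x)\quad\text{for all }x\in M.
\end{equation}
A \emph{trajectory} is an absolutely continuous curve $(\gamma,z):[0,t]\to M\times\R$, with $t\geq0$, such that
\[
z(0)\geq\phi(\gamma(0))\quad\text{and}\quad\dot z\geq L(\gamma,\dot\gamma,z)\ \text{ a.e.}
\]
On $M\times[0,T)$ we define
\begin{equation}\label{value}
\begin{aligned}
U(x,t)&=\inf\{z(t):(\gamma,z)\text{ is a trajectory with }\gamma(t)=x\},\\
u&=\text{the lower semicontinuous envelope of }U.
\end{aligned}
\end{equation}
This is Herglotz' variational problem (see \cite{CCJWY}), with an inequality in place of the differential equation for $z$.

\begin{theorem}\label{thm:ex}
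Assume {\rm(H1)--(H3)}. Choose any positive $g\in C(\R)$ with $H(x,0,z)\leq g(z)$ on $M\times\R$, and let
\[
0<T\leq\int_{-\infty}^{\min\phi}\frac{dz}{g(z)}.
\]
Then the function $u$ in \eqref{value} is a geometric solution of \eqref{HJ} satisfying \eqref{IC}. The same is true if only Lipschitz continuous trajectories are used in \eqref{value}.
\end{theorem}

Under (H7) we may take $T=\infty$. Theorems \ref{thm:cp} and \ref{thm:geo} then give the following.

\begin{corollary}\label{cor:wp}
Assume {\rm(H1)--(H3), (H5)} and {\rm(H7)}. For every $\phi\in\LSC(M,\R\cup\{\infty\})$, there is exactly one geometric solution on $M\times[0,\infty)$ satisfying \eqref{IC}. It is given by \eqref{value}, with either class of trajectories, and it is the least BJ supersolution with initial value $\phi$. If {\rm(H6)} holds, it is the only BJ solution satisfying \eqref{IC}.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
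The argument applies to both classes of trajectories. We may assume that $\phi\not\equiv\infty$. Every trajectory satisfies $\dot z\geq-H(\gamma,0,z)\geq-g(z)$, and hence
\[
\int_{z(t)}^{\min\phi}\frac{d\rho}{g(\rho)}\leq t.
\]
So for each $S<T$, the values $z(t)$ with $t\leq S$ have a common lower bound. In particular, $u>-\infty$.

Let $\cR$ be the set of endpoints $(\gamma(t),t,z(t))$ of trajectories with $t<T$, and let $\overline\cR$ be its closure in $M\times[0,T)\times\R$. Let $(x,t,z)\in\cR$ and $z'>z$. The function $L(x,0,\cdot)$ is locally bounded above by \eqref{lin}. Hence, for small $h>0$, we can prolong the trajectory by staying at $x$ and raising $z$ linearly to $z'$ in time $h$. Thus $(x,t,z')\in\overline\cR$. This shows that $\cR\subset\epi U\subset\overline\cR$, and so $\epi u=\overline\cR$.

To prove the subsolution property, let $(x,t,z)\in\overline\cR$ and $(\xi,\zeta)\in\cA(x,z)$. Every trajectory that ends sufficiently near $(x,t,z)$ can be prolonged with the constant velocity $(\xi,\zeta)$, for a time independent of the trajectory. Passing to the limit gives \eqref{seg} for $u$. By Lemma \ref{lem:hH}(iii), $u$ is a geometric subsolution.

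Next, suppose that $u$ is not a BJ supersolution. Then there are $\psi\in C^1$ and $P=(x_0,t_0,z_0)$, with $t_0>0$ and $z_0=u(x_0,t_0)$, such that $u-\psi$ has a strict local minimum $0$ at $(x_0,t_0)$ and
\begin{equation}\label{neg}
\psi_t(x,t)+H(x,D_x\psi(x,t),z)<0
\end{equation}
at $P$. Put $\Theta(x,t,z)=z-\psi(x,t)$. Choose a compact neighborhood $B\subset M\times(0,T)\times\R$ of $P$ such that \eqref{neg} holds on $B$ and $\Theta>0$ on $(B\cap\overline\cR)\setminus\{P\}$. Then $\Theta\geq c$ on $\partial B\cap\overline\cR$ for some $c>0$.

Since $P\in\overline\cR$, some trajectory ends at an interior point of $B$ where $\Theta<c$. The curve $s\mapsto(\gamma(s),s,z(s))$ lies in $\cR$ and starts outside $B$. At its last visit to $\partial B$ we have $\Theta\geq c$. After that time, almost everywhere,
\[
\frac{d\Theta}{ds}\geq L(\gamma,\dot\gamma,z)-\du{D_x\psi,\dot\gamma}-\psi_t\geq-H(\gamma,D_x\psi,z)-\psi_t>0.
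\]
This is a contradiction.

Finally, we verify \eqref{IC}. Fix $S\in(0,T)$, and let $m$ be a lower bound for $z$ along trajectories up to time $S$. Let $f\in C^1(M)$ with $f\leq\phi$. Choose $K\geq0$ such that $H(x,Df(x),z)\leq K$ for $m\leq z\leq\max f$. Along a trajectory, the function $\theta(s)=z(s)-f(\gamma(s))+Ks$ satisfies $\theta(0)\geq0$ and
\[
\dot\theta\geq K-H(\gamma,Df(\gamma),z)\geq0\quad\text{a.e. on }\{s\leq S:\theta(s)<0\}.
\]
Hence $\theta\geq0$ for $s\leq S$, and $u\geq f-Kt$ on $M\times[0,S)$. Since $\phi$ is the supremum of such functions $f$, we obtain $u(\cdot,0)\geq\phi$. Conversely, if $\phi(x)<\infty$, then for large $C$ the curve $s\mapsto(x,\phi(x)+Cs)$ is a trajectory on a short interval. So $u(x,t)\leq\phi(x)+Ct$ for small $t\geq0$. Together with lower semicontinuity, this gives \eqref{IC}.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:nec}

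We say that $H$ has the \emph{comparison property} if the following holds for every $T$: whenever $v,w\in\LSC(M\times[0,T),\R\cup\{\infty\})$ are a bounded BJ subsolution and a BJ supersolution of \eqref{HJ} satisfying \eqref{init}, we have $v\leq w$.

\begin{theorem}\label{thm:nec}
Assume {\rm(H1), (H2)} and {\rm(H5)}.
\begin{itemize}
\item[(1)] $H$ has the comparison property if and only if {\rm(H3)} holds and, for every $T$, every bounded BJ subsolution of \eqref{HJ} is a geometric subsolution.
\item[(2)] Assume also {\rm(H3)}. Suppose that for each $(x_0,p_0,u)\in T^*M\times\R$ there is a chart around $x_0$ in which $x\mapsto H^\infty(x,p_0,u)\in[0,\infty]$ is continuous at $x_0$. Then $H$ has the comparison property if and only if {\rm(H6)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{thm:geo} and \ref{thm:cp}. Assume from now on that $H$ has the comparison property.

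Suppose that (H3) fails. By continuity, midpoint convexity fails too. So there are $x_0$, $u_0$ and $p_1\neq p_2$ such that
\[
2H\big(x_0,\tfrac12(p_1+p_2),u_0\big)>H(x_0,p_1,u_0)+H(x_0,p_2,u_0).
\]
For $i=1,2$, choose $f_i\in C^1(M)$ with $f_i(x_0)=u_0$ and $Df_i(x_0)=p_i$. Put $f_3=(f_1+f_2)/2$. We can choose $h_1,h_2,h_3\in C^1(M)$ with $2h_3>h_1+h_2$ near $x_0$ and, on all of $M$,
\[
h_i>H(x,Df_i,f_i)\quad(i=1,2),\qquad h_3<H(x,Df_3,f_3).
\]
Put $\psi_i=f_i-th_i$. For small $T$, the functions $\psi_1,\psi_2$ are classical subsolutions and $\psi_3$ is a classical supersolution. Then $v=\min\{\psi_1,\psi_2\}$ is a BJ subsolution with $v\leq\psi_3$ at $t=0$. The function $f_1-f_2$ takes both signs in every neighborhood of $x_0$. So for small $t>0$ there is $x$ near $x_0$ with $\psi_1(x,t)=\psi_2(x,t)$. At this point $v-\psi_3=t(2h_3-h_1-h_2)/2>0$, a contradiction. Hence (H3) holds.

Now let $v$ be a bounded BJ subsolution, and let $(x,t,z)\in\epi v$ with $0<t<T$. By \eqref{lin}, $v$ is also a BJ subsolution for the Hamiltonian $\alpha|p|-C$, which satisfies (H1)--(H4). For such Hamiltonians, \cite[Lemma 2.4]{IWWY} gives constants $\Lambda,C'$ with
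\[
v(x,t+h)\leq e^{\Lambda h}v(x,t)+C'(e^{\Lambda h}-1)\quad\text{for }0<h<T-t.
\]
Thus $\liminf_{h\to0+}v(x,t+h)\leq z$. Let $w$ be the solution given by Theorem \ref{thm:ex}, on a short time interval, for the datum equal to $z$ at $x$ and to $\infty$ elsewhere. By the comparison property, $v(\cdot,t+\cdot)\leq w$. For $(\xi,\zeta)\in\cA(x,z)$, the curve $h\mapsto(x+h\xi,z+h\zeta)$ is a trajectory on a short interval. Therefore
\[
v(x+h\xi,t+h)\leq w(x+h\xi,h)\leq z+h\zeta
\]
for small $h>0$. By Lemma \ref{lem:hH}(iii), $v$ is a geometric subsolution. This proves (1).

For (2), suppose that (H6) fails. We construct a bounded BJ subsolution that is not geometric, which contradicts (1). Since $H^\infty$ is positively homogeneous in $p$, there are $a<b$, $x_0$, $p_0\neq0$ and $\theta$ with
\[
H^\infty(x_0,p_0,a)<\theta<1<H^\infty(x_0,p_0,b).
\]
Use the chart given for $(x_0,p_0,a)$, translated so that $x_0=0$. On a closed ball $B$ centered at $0$ we have $H^\infty(x,p_0,a)\leq\theta$. Hence there is $K>0$ such that
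\begin{equation}\label{front}
H(x,\mu p_0,a)\leq H(x,0,a)+\theta\mu\leq\mu-1\quad\text{for }x\in B,\ \mu\geq K.
\end{equation}
Let $\ell(x,t)=a+K(\du{p_0,x}-t)$. Shrinking $B$ and taking $T$ small, we have $\ell>a-1$ and $H(x,Kp_0,\ell)\leq K$ on $B\times[0,T)$. Define
\[
v_1(x,t)=\begin{cases}\ell(x,t)&\text{if }x\in B\text{ and }\du{p_0,x}\leq t,\\ \infty&\text{otherwise.}\end{cases}
\]
Let $x$ be interior to $B$ and $t>0$. If $\du{p_0,x}<t$, then $D^-v_1(x,t)=\{K(p_0,-1)\}$. If $\du{p_0,x}=t$, then $v_1(x,t)=a$ and $D^-v_1(x,t)=\{\mu(p_0,-1):\mu\geq K\}$. The BJ subsolution inequality holds in both cases, in the second by \eqref{front}.

Choose $f\in C^1(M)$ with $f(x_0)>b$ and with $f=a-1$ outside a compact subset of the interior of $B$. For large $K'>0$ and a smaller $T$, the function $v_2=f-K't$ is a classical subsolution. The inequality $v_1<v_2$ can hold only when $x$ is interior to $B$. Hence $v=\min\{v_1,v_2\}$ is a bounded BJ subsolution.

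Take $(x,t)$ near $(0,0)$ with $\du{p_0,x}=t>0$. Then $v(x,t)=a<b<v_2(x,t)$. So all points $(y,s,z)\in\epi v$ near $(x,t,b)$ satisfy $\du{p_0,y}\leq s$, and $(p_0,-1,0)$ is a normal at $(x,t,b)$. By lower semicontinuity, $-1+H^\infty(x,p_0,b)>0$. Thus \eqref{geo} fails.
\end{proof}

\begin{remark}
Theorem \ref{thm:cp} remains true if (H6) is assumed only for $x$ outside a null set $N\subset M$. As before, it suffices to treat a bounded BJ subsolution $v$. Extend $v$ as in the proof of Proposition \ref{prop:reg}. The argument of Step 1, applied to normals with $r>0$, shows that $v$ is a BJ subsolution in $M\times(-\infty,T)$. By Lemma \ref{lem:BJgeo}, all normals to $E$ satisfy \eqref{foot}, and those at points with $x\notin N$ satisfy \eqref{geo}. Step 4 therefore yields \eqref{gain} for $x_0\notin N$. For every $x_0$, it yields the same inequality with $v(x_0,s_0)$ as the last argument of $H$, and this is enough for Step 5. So $v_\ep$ is Lipschitz continuous and satisfies \eqref{gain} almost everywhere, which is all that the proof of Theorem \ref{thm:geo} uses.

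For instance, $H=|p|+(d(x,x_0)+u^+)|p|^2$ has the comparison property, although (H6) fails at $x_0$. The continuity assumption in Theorem \ref{thm:nec}(2) therefore cannot be omitted.
\end{remark}

\begin{remark}
We close with some examples. In (2) and (3), $M$ is the circle $\T$, identified with $[-\frac12,\frac12)$, and $T=1/6$. The initial datum there is $0$ at $x=0$ and $\infty$ elsewhere, and the solutions equal $\infty$ outside the indicated regions.

(1) Let $m>1$, and let $a,f\in C(M\times\R)$ with $a>0$. By Remark \ref{rem:H5} and Theorem \ref{thm:cp},
\[
H=a(x,u)|p|^m+f(x,u)
\]
has the comparison property if $f/a$ is locally Lipschitz continuous in $u$. It also has this property if $f>0$, with no further regularity.

(2) The Hamiltonian $H=(2+\tanh u)|p|$ is nondecreasing in $u$ and satisfies (H1)--(H3), (H5) and (H7), but not (H6). Both
\[
u_1=0\quad(|x|\leq2t),\qquad u_2=\operatorname{artanh}\big((|x|/t-2)^+\big)\quad(|x|<3t)
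\]
are BJ solutions. Indeed, they solve the equation where they are differentiable, and on $x=\pm2t$ they vanish and their subdifferentials consist of nonnegative multiples of $(\pm1,-2)$. The function $u_1$ violates \eqref{geo} at every positive height.

(3) It is not enough to require (H5) for a single small $\eta$. Given $\eta\in(0,1)$, let
\[
H=|p|+\big(\eta|p|-\sqrt{u^+}\big)^+.
\]
It satisfies (H1)--(H3), (H6), (H7), and $H(p,u-\delta)\leq(1+\eta)H(p,u)$. Yet both
\[
u_1=0,\qquad u_2=\frac{((|x|-t)^+)^2}{4\eta^2}\qquad(|x|\leq(1+\eta)t)
\]
are BJ solutions. Inside the cone, each is $C^1$ and satisfies $\eta|u_x|=\sqrt u$ and $u_t=-|u_x|$. On the right edge, the subdifferential consists of the pairs $(p+\mu,-p-(1+\eta)\mu)$ with $\mu\geq0$ and $\eta p=\sqrt u$, and $H(p+\mu,u)=p+(1+\eta)\mu$. The left edge is symmetric.

(4) The Osgood condition in (H5) is optimal. Let $\omega$ be a concave modulus with $\int_0^1d\delta/\omega(\delta)<\infty$. Then $H=|p|-\omega(u^+)$ satisfies (H1)--(H3), (H6), (H7), and the inequality in (H5) with this $\omega$. The equation $\dot z=\omega(z^+)$ has two solutions starting from $0$, and both solve \eqref{HJ}.

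(5) The integral conditions in (H7) are optimal. For positive $g\in C(\R)$, the Hamiltonian $H=|p|+g(u)$ satisfies (H1)--(H3), (H5) and (H6). If $\int_0^\infty du/g(u)<\infty$, then $\int_{w(t)}^\infty du/g(u)=t$ defines a solution with $w(0)=\infty$ that is finite for small $t>0$. Comparison with $v\equiv\infty$ then fails. If $\int_{-\infty}^0du/g(u)<\infty$, the solution with initial value $0$ reaches $-\infty$ in finite time.
\end{remark}

\appendix
\section{A classical approximation result}

\begin{lemma}\label{lem:smooth}
Assume {\rm(H1)} and {\rm(H3)}. Let $I$ be an open interval containing $[0,S]$, and let $c>0$. Let $V$ be Lipschitz continuous on $M\times I$, with $V_t+H(x,D_xV,V)\leq-c$ almost everywhere. Then $V$ is the uniform limit on $M\times[0,S]$ of $C^1$ functions $\psi\leq V$ that satisfy $\psi_t+H(x,D_x\psi,\psi)<0$ on $M\times[0,S]$.
\end{lemma}

\begin{proof}
Let $\{\chi_i\}$ be a finite smooth partition of unity on $M$, with each $\chi_i$ supported in a chart. Let $V^i$ be the mollification of $V$ in $(x,t)$, at scale $\rho$, in the $i$th chart. If $\rho$ is small, uniform continuity of $H$ on compact sets gives
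\[
V_t(y,s)+H(x,D_xV(y,s),V(x,t))\leq-c/2
\]
for $(x,t)\in\supp\chi_i\times[0,S]$ and almost all $(y,s)$ within distance $\rho$ of $(x,t)$. By Jensen's inequality, $V^i_t+H(x,D_xV^i,V)\leq-c/2$ on $\supp\chi_i\times[0,S]$. Put $W=\sum_i\chi_iV^i$. By convexity,
\[
W_t+H\Big(x,\sum_i\chi_iD_xV^i,V\Big)\leq-c/2\quad\text{on }M\times[0,S].
\]
As $\rho\to0$, the gradients $D_xV^i$ remain bounded, $W\to V$ uniformly, and
\[
D_xW-\sum_i\chi_iD_xV^i=\sum_i(V^i-V)D\chi_i\to0\quad\text{uniformly}.
\]
For small $\rho$, the function $\psi=W-\max_{M\times[0,S]}|W-V|$ therefore has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} G. Alberti and F. Serra Cassano, \emph{Non-occurrence of gap for one-dimensional autonomous functionals}, in: Calculus of Variations, Homogenization and Continuum Mechanics, World Scientific, 1994, 1--17.

\bibitem{Ba} G. Barles, \emph{Discontinuous viscosity solutions of first-order Hamilton-Jacobi equations: a guided visit}, Nonlinear Anal. \textbf{20} (1993), 1123--1134.

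\bibitem{BJ} E. N. Barron and R. Jensen, \emph{Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians}, Comm. Partial Differential Equations \textbf{15} (1990), 1713--1742.

\bibitem{BL} E. N. Barron and W. Liu, \emph{Semicontinuous solutions for Hamilton-Jacobi equations and the $L^\infty$-control problem}, Appl. Math. Optim. \textbf{34} (1996), 325--360.

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, \emph{Herglotz' variational principle and Lax-Oleinik evolution}, J. Math. Pures Appl. \textbf{141} (2020), 99--136.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{DF} G. Dal Maso and H. Frankowska, \emph{Uniqueness of solutions to Hamilton-Jacobi equations arising in the calculus of variations}, arXiv:math/0006015.

\bibitem{Fr} H. Frankowska, \emph{Lower semicontinuous solutions of Hamilton-Jacobi-Bellman equations}, SIAM J. Control Optim. \textbf{31} (1993), 257--272.

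\bibitem{Gi} Y. Giga, \emph{Viscosity solutions with shocks}, Comm. Pure Appl. Math. \textbf{55} (2002), 431--480.

\bibitem{GS} Y. Giga and M.-H. Sato, \emph{A level set approach to semicontinuous viscosity solutions for Cauchy problems}, Comm. Partial Differential Equations \textbf{26} (2001), 813--839.

\bibitem{Is} H. Ishii, \emph{A generalization of a theorem of Barron and Jensen and a comparison theorem for lower semicontinuous viscosity solutions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 137--154.

\bibitem{IWWY} H. Ishii, K. Wang, L. Wang and J. Yan, \emph{Hamilton-Jacobi equations with their Hamiltonians depending Lipschitz continuously on the unknown}, Comm. Partial Differential Equations \textbf{47} (2022), 417--452; arXiv:2108.11216.

\bibitem{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{NWY} P. Ni, L. Wang and J. Yan, \emph{A representation formula of the viscosity solution of the contact Hamilton-Jacobi equation and its applications}, arXiv:2101.00446.

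\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}, Grundlehren Math. Wiss. 317, Springer, 1998.

\bibitem{WY} L. Wang and J. Yan, \emph{Weak KAM theory for general Hamilton-Jacobi equations III: the variational principle under Osgood conditions}, arXiv:1408.3790.

\end{thebibliography}

\end{document}
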